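\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Sp}{\mathbf S}

\begin{document}
\title[Rigidity for manifolds with an essential hypersurface]{Rigidity and the spherical $2$-systole of complete manifolds with an essential hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

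\begin{abstract}
We prove the optimal spherical $2$-systole inequality, with rigidity, for complete $n$-manifolds of positive scalar curvature that map properly with nonzero degree to $Y\times\R$. Here $Y$ is any closed manifold carrying a nonzero cohomology class of degree $n-3$, with rational local coefficients, that comes from its fundamental group. For instance, $Y$ can be the product of $\Sp^2$ with any closed aspherical manifold. We need no dimension bound, spin structure or enlargeability, and we bound the integral of the scalar curvature over the sphere rather than only its area. We also obtain the corresponding result for closed manifolds and a flatness theorem for nonnegative scalar curvature.
\end{abstract}
\maketitle

\section{Introduction}
By the work of Schoen--Yau \cite{SY} and Gromov--Lawson \cite{GL}, a torus with nonnegative scalar curvature is flat. For positive scalar curvature there is a parallel rigidity phenomenon. It concerns the \emph{spherical $2$-systole} $\sys_2(M,g)$, the infimum of $\area(\Sp^2,i^*g)$ over smooth maps $i:\Sp^2\to M$ that are not null-homotopic. Bray, Brendle and Neves \cite{BBN} proved
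\begin{equation}\label{Eq: systole}
\inf_M R(g)\cdot\sys_2(M,g)\leq 8\pi
\end{equation}
for closed $3$-manifolds with $\pi_2\neq0$, with equality only for quotients of a round cylinder. Zhu \cite{Z20} proved the same for closed manifolds of dimension $n\le 7$ that map to $\Sp^2\times T^{n-2}$ with nonzero degree.

In \cite{Z23} Zhu carried both phenomena over to complete open manifolds of dimension $3\le n\le7$. He showed that $R(g)\ge0$ forces flatness if there is a proper map of nonzero degree to $T^{n-1}\times\R$. He also proved \eqref{Eq: systole}, with rigidity, if there is such a map to $\Sp^2\times T^{n-3}\times\R$, or if $n=3$ and $\pi_2\ne0$.

The compact case has advanced since then. Following \cite{GZ,ZGB}, one can ask for the stronger inequality
\begin{equation}\label{Eq: GB}
\sys_2\bigl(M,R(g)\,g\bigr)\leq 8\pi,
\end{equation}
in which the area of a sphere is replaced by the integral of $R(g)$ over it. Zhu \cite{ZGB} obtained such an estimate for closed manifolds of dimension at most five that dominate a manifold whose universal covering has no homology above degree two. In all dimensions, Bi and Zhu \cite[Proposition 5.1]{BZ} proved a homological version of \eqref{Eq: systole}, with rigidity, for closed manifolds that dominate $\Sp^2\times B$ with $B$ enlargeable. On the qualitative side, the recent preprint \cite{OA1} shows that no rationally essential closed manifold has positive scalar curvature.

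In this paper we prove the sharp statements for complete manifolds of every dimension, under a condition that is purely cohomological. The manifolds in the statements of this section are connected and oriented. We identify $\Q\pi_1$-modules with local systems of rational vector spaces, and we use the same letter for a group cohomology class and for its pull-back by the classifying map.

\begin{definition}
A closed manifold $Y$ is \emph{essential in degree $k$} if the map $H^k(\pi_1Y;V)\to H^k(Y;V)$ is nonzero for some $\Q\pi_1Y$-module $V$. It is \emph{rationally essential} if this holds with $k=\dim Y$ and $V=\Q$.
\end{definition}

Aspherical manifolds and enlargeable manifolds are rationally essential, and some rationally essential manifolds are not enlargeable \cite{BH}. Our first result extends the flatness theorem of \cite{Z23}.

\begin{theorem}\label{Thm: flat}
Let $(M^n,g)$, $n\ge3$, be complete with nonnegative scalar curvature. Suppose that there is a smooth proper map $f:M\to Y^{n-1}\times\R$ of nonzero degree, where $Y$ is closed and rationally essential. Then $(M,g)$ is the Riemannian product of a closed flat manifold and a line.
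\end{theorem}

Our main result is the following.

\begin{theorem}\label{Thm: main}
Let $(M^n,g)$, $n\geq3$, be complete with positive scalar curvature. Suppose that either
\begin{itemize}
\item[(i)] there is a smooth proper map $f:M\to Y^{n-1}\times\R$ of nonzero degree, where $Y$ is closed and essential in degree $n-3$; or
\item[(ii)] $M$ is closed and essential in degree $n-2$.
\end{itemize}
Then $\pi_2(M)\neq0$, and \eqref{Eq: systole} and \eqref{Eq: GB} hold. Equality holds in \eqref{Eq: GB} exactly when the universal covering is a Riemannian product $(\Sp^2,g_0)\times\R^{n-2}$. Equality holds in \eqref{Eq: systole} exactly when, in addition, $g_0$ is round.
\end{theorem}

By Lemma \ref{Lem: examples}, a closed $m$-manifold is essential in degree $m-2$ if it maps with nonzero degree to one of the following closed manifolds:
\begin{itemize}
\item[(a)] $\Sp^2\times B$, where $B$ is rationally essential;
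\item[(b)] a manifold whose universal covering has no rational homology above degree two;
\item[(c)] a $4$-manifold whose fundamental group is not virtually free.
\end{itemize}
Case (a) removes the dimension bound from \cite[Theorem 1.3]{Z23}. It also replaces the torus there, and the enlargeable factor of \cite{BZ}, by any rationally essential manifold. Case (b) extends the systole estimate of \cite{ZGB} to all dimensions and to open manifolds. The degree in the hypothesis cannot be lowered, as $\Sp^3\times T^{n-4}\times\R$ shows.

Both theorems follow from one statement. Let $\sigma\ge0$ be a function on $(M,g)$ and let $V$ be a local system. We call a class in $H_2(M;V)$ \emph{$\sigma$-small} if it is a finite sum of classes $i_*z$, where $i:\Sp^2\to M$ is smooth, $z\in H_2(\Sp^2;i^*V)$, and
$$
\int_{\Sp^2}\sigma\circ i\,\mathrm d\mu_{i^*g}<8\pi .
$$

\begin{theorem}\label{Thm: general}
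Let $(M^n,g)$, $n\ge3$, be complete with nonnegative scalar curvature. Suppose that its universal covering is neither flat nor a product $(\Sp^2,g_0)\times\R^{n-2}$. Then $\alpha\cap[\Sigma]\in H_2(M;V)$ is $R(g)$-small for every closed oriented embedded hypersurface $\Sigma$, every $\Q\pi_1M$-module $V$ and every $\alpha\in H^{n-3}(\pi_1M;V)$.
\end{theorem}

Let us describe the proof and the origin of its ingredients. The class $\alpha$ provides no large covering in which to slice. So we first enlarge the metric, which can only increase areas, until $\alpha$ is detected by a map with very small differential. The method is that of \cite{OA1}: one adds a parameter manifold and stretches the metric along one function at a time, and the losses of scalar curvature telescope in the trace of the inverse metric. Weighted versions appear in \cite{OA2,Ahat}. Next we slice by $h$-minimizing boundaries, which may be singular. Our treatment of the singular set is a variant of the descent developed in \cite{BHHSZ,BW,BZ}. Like \cite{BW} it uses negative powers of the ambient distance, and like \cite{Bi} it uses a Hardy inequality. The choice of $h$ in the noncompact direction and the deformation in the equality case come from \cite{Z23}; the latter goes back to Kazdan \cite{Kaz}.

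The new point is the treatment of local coefficients, which maps to spheres do not detect. Using the group $V\rtimes\pi_1$, we write $\alpha$ as the fiber integral of the product of an untwisted class and a twisted class of degree one. We slice only along the untwisted class and stop at a closed $3$-manifold, where every twisted $2$-cycle turns out to be small. We prove the stretching and slicing statements in the pointwise form that the sharp constant requires, so no result of the recent preprints above is assumed.

The paper is organized as follows. Section 2 contains the slicing argument and Section 3 the stretching estimate. In Section 4 we construct the contracting maps. In Section 5 we combine these tools to obtain a Ricci curvature estimate. The theorems are proved in Section 6.

\section{The slicing by $h$-minimizing boundaries}
Manifolds in this section are oriented, but need not be complete or connected. For a smooth function $\psi$ on $(X,g)$, called a weight, we write $\Div_\psi\xi=\Div\xi+\xi(\psi)$ and $\Delta_\psi=\Div_\psi\nabla$. Perelman's weighted scalar curvature is
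$$
R(g,\psi)=R(g)-2\Delta\psi-|d\psi|^2 .
$$

\begin{lemma}\label{Lem: weight}
Let $Q$ be a smooth function such that
$$
\int_X\bigl(4|d\zeta|^2+(R(g,\psi)-Q)\zeta^2\bigr)e^\psi\geq0\quad\text{for all }\zeta\in C_c^\infty(X).
$$
Then $R(g,\hat\psi)\geq Q$ for some weight $\hat\psi$.
\end{lemma}
\begin{proof}
On each component there is $\zeta>0$ with $-4\Delta_\psi\zeta+(R(g,\psi)-Q)\zeta\ge0$. On a closed component take the first eigenfunction. Otherwise take a limit of normalized first Dirichlet eigenfunctions along an exhaustion, using the Harnack inequality (compare \cite{FS}). Since $R(g,\psi+2\log\zeta)=R(g,\psi)-4\zeta^{-1}\Delta_\psi\zeta$, we can take $\hat\psi=\psi+2\log\zeta$.
\end{proof}

We call a smooth map $\Psi:X^m\to\R^l$ \emph{admissible} if $\Psi^{-1}([-1,1]^l)$ is compact. Its regular fibers over $(-1,1)^l$ are then closed and represent a single class $[\Psi]\in H_{m-l}(X)$. For $l=0$ this means that $X$ is closed and $[\Psi]=[X]$.

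\begin{lemma}\label{Lem: one step}
Let $\Psi=(\Psi_1,\Psi'):X^m\to\R\times\R^{l-1}$ be admissible, where $m-l\in\{2,3\}$. Let $\omega,\varphi$ be positive smooth functions with $|d\Psi_i|\le\omega$ for $i\ge2$. Let $\pm t_0$, $0<t_0<1$, be regular values of $\Psi_1$. Put $h=\varphi\cdot b(\Psi_1)$, where $b$ is smooth on $(-t_0,t_0)$ and $b(t)\to\pm\infty$ as $t\to\mp t_0$.

Then for all $A,\epsilon>0$ there are an oriented hypersurface $\hat X\subset\Psi^{-1}((-t_0,t_0)\times(-1,1)^{l-1})$, a weight $\hat\psi$ and a positive smooth function $\hat\omega$ on $\hat X$, and an admissible map $\hat\Psi:\hat X\to\R^{l-1}$, such that $|d\hat\Psi_i|\le\hat\omega$, $[\hat\Psi]=[\Psi]$ in $H_{m-l}(X)$, and
\begin{equation}\label{Eq: one step}
\begin{split}
&R(\hat g,\hat\psi)-2|d\log\hat\omega|^2-A\hat\omega^2\\
&\qquad\ge R(g,\psi)+h^2+2\partial_\nu h-2|d^\top\log\omega|^2-8A\omega^2-\epsilon .
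\end{split}
\end{equation}
Here $\hat g$ is the induced metric, $\nu$ is a unit normal, and $d^\top$ is the differential along $\hat X$.
\end{lemma}

\begin{proof}
\emph{Step 1: the hypersurface.} Let $\mathcal C=\Psi^{-1}([-1,1]^l)$. By doubling, embed a neighborhood of $\mathcal C$ in a closed manifold $\bar X$. Extend $g,\psi,\varphi,\Psi_1$ to $\bar X$, keeping $\varphi$ positive and $\pm t_0$ regular. With $\Omega_0=\{\Psi_1<0\}$, minimize
$$
\int_{\partial^*\Omega}e^\psi-\int_{\bar X}(\chi_\Omega-\chi_{\Omega_0})\,h\,e^\psi
$$
among Caccioppoli sets with $\Omega\triangle\Omega_0\Subset\{|\Psi_1|<t_0\}$. Near $\{|\Psi_1|=t_0\}$ the level sets of $\Psi_1$ have bounded weighted mean curvature, while $h$ blows up. So they are barriers and a minimizer $\Omega$ exists, as in \cite[Proposition 2.1]{Zw}. By the regularity theory for almost minimizing boundaries \cite{Fed,Mag}, the compact set $\partial\Omega$ is a smooth boundary outside a closed set of Hausdorff dimension at most $m-8$, which is empty if $m\le7$. Let $S$ be the part of this singular set in $\mathcal C$, and put
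$$
\hat X=(\partial\Omega\setminus S)\cap\Psi^{-1}((-1,1)^l).
$$
Let $\nu$ be the outer normal and $B$ the second fundamental form. The first variation gives $\tr B+\partial_\nu\psi=h$. The second variation gives
$$
\int_{\hat X}|d\zeta|^2e^\psi\ge\int_{\hat X}\bigl(|B|^2+(\Ric-\nabla^2\psi)(\nu,\nu)+\partial_\nu h\bigr)\zeta^2e^\psi
$$
for $\zeta\in C_c^\infty(\hat X)$. By the Gauss equation,
$$
R(g,\psi)=R(\hat g,\psi)+2(\Ric-\nabla^2\psi)(\nu,\nu)+|B|^2-h^2 .
$$
Therefore
\begin{equation}\label{Eq: stability}
\int_{\hat X}\bigl(2|d\zeta|^2+R(\hat g,\psi)\zeta^2\bigr)e^\psi\ge\int_{\hat X}\bigl(R(g,\psi)+h^2+2\partial_\nu h\bigr)\zeta^2e^\psi .
\end{equation}

Since $m-8<l-1$, the compact set $\Psi'(S)$ has measure zero. Choose $y\in(-\frac14,\frac14)^{l-1}\setminus\Psi'(S)$ that is a regular value of $\Psi'$ on $X$, on $\hat X$ and on $\{\Psi_1=-t_0\}$. Then $\mathcal C\cap\bar\Omega\cap\{\Psi'=y,\ \Psi_1\ge-t_0\}$ is a compact smooth cobordism between $\Psi^{-1}(-t_0,y)$ and $\hat X\cap\{\Psi'=y\}$. We will take
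$$
\hat\Psi=2\lambda\,(\Psi'-y)
$$
for a smooth function $\lambda\ge1$ on $\hat X$. Fix $\Lambda\ge1$ with $\Lambda|\Psi'-y|_\infty>1$ on $S$. If $\lambda=\Lambda$ near $S$, then the set $\{|\hat\Psi|_\infty\le1\}$ stays away from $S$ and lies in $\{|\Psi'|_\infty\le\frac34\}$. In that case $\hat\Psi$ is admissible, and $[\hat\Psi]=[\Psi]$ for the appropriate orientation.

If $S$ is empty, take $\lambda=1$ and $\hat\omega=2\omega$, and apply Lemma \ref{Lem: weight} to \eqref{Eq: stability}. From now on assume $S\neq\emptyset$. Then $k:=m-7\ge1$ and $\mathcal H^k(S)=0$. All derivatives below are taken on $\hat X$.

\emph{Step 2: a Hardy inequality.} Fix $\kappa>0$ with $2A\kappa^2\le1$. Choose $T>1$ and a smooth function $\ell:\R\to[1,\Lambda]$ with $\ell=1$ on $(-\infty,1]$, $\ell=\Lambda$ on $[T,\infty)$ and $|\ell'|\le\kappa/(8k)$. Embed $\bar X$ isometrically in a Euclidean space. Since $h$ is bounded on $\partial\Omega$, the mean curvature vector of $\hat X$ in this space is bounded. If $r$ is the Euclidean distance to a point of $S$ and $c\in\{k,k+2\}$, we get
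\begin{equation}\label{Eq: power}
-\Delta_\psi r^{-c}=c\,r^{-c-2}\bigl(m-1-(c+2)|dr|^2+O(r)\bigr)\ge r^{-c-2}-C,
\end{equation}
with $C$ independent of the point.

Let $0<\delta<1$. Cover $S$ by finitely many open Euclidean balls centered on $S$, with radii $s_j$ so small that the numbers $c_j=e^Ts_j^k$ have sum at most $\delta^2$. Let $r_j$ be the distance to the $j$-th center, and set
$$
w_0=1+\sum_jc_jr_j^{-k},\qquad w_1=\delta+\sum_jc_jr_j^{-k-2},\qquad \omega_*=\sqrt{w_1/w_0}.
$$
By \eqref{Eq: power}, $-\Delta_\psi w_0\ge w_1-\delta-C\delta^2$ and $-\Delta_\psi w_1\ge-C\delta^2$. Thus for small $\delta$ the function $U=\sqrt{w_0w_1}$ satisfies
$$
-\frac{2\Delta_\psi U}{U}=-\frac{\Delta_\psi w_0}{w_0}-\frac{\Delta_\psi w_1}{w_1}+2|d\log\omega_*|^2\ge\omega_*^2+2|d\log\omega_*|^2-\epsilon .
$$
As $U>0$, we have $\int2|d\zeta|^2e^\psi\ge-\int 2U^{-1}(\Delta_\psi U)\zeta^2e^\psi$. Add this to \eqref{Eq: stability} and apply Lemma \ref{Lem: weight}. We obtain a weight with
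\begin{equation}\label{Eq: gain}
R(\hat g,\hat\psi)\ge R(g,\psi)+h^2+2\partial_\nu h+\omega_*^2+2|d\log\omega_*|^2-\epsilon .
\end{equation}

\emph{Step 3: the map.} Put $\lambda=\ell(\log w_0)$. On the chosen balls $w_0>e^T$, so $\lambda=\Lambda$ near $S$. The Cauchy--Schwarz inequality gives $|d\log w_0|\le k\omega_*$, and hence $|d\hat\Psi_i|\le2\lambda\omega+\frac12\kappa\omega_*$. Where $\lambda>1$ we have $w_0>2$, and H\"older's inequality gives
$$
w_1\ge\delta^{-4/k}(w_0-1)^{1+2/k}\ge\tfrac12\delta^{-4/k}w_0 .
$$
For small $\delta$ it follows that $2\Lambda\max_{\mathcal C}\omega\le\frac12\kappa\omega_*$ at these points. So on all of $\hat X$,
$$
|d\hat\Psi_i|\le2\omega+\kappa\omega_*\le\hat\omega:=(8\omega^2+2\kappa^2\omega_*^2)^{1/2}.
$$
We have $A\hat\omega^2\le8A\omega^2+\omega_*^2$. At each point $d\log\hat\omega$ is a convex combination of $d^\top\log\omega$ and $d\log\omega_*$. Hence \eqref{Eq: gain} implies \eqref{Eq: one step}.
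\end{proof}

Define $A_0=1$ and $A_l=8A_{l-1}+8\pi^2$.

\begin{proposition}\label{Prop: slicing}
Let $\Psi:X^m\to\R^l$ be admissible, where $m-l\in\{2,3\}$. Let $\sigma$ and $\omega>0$ be smooth functions with $|d\Psi_i|\le\omega$ for all $i$ and
$$
R(g,\psi)>\sigma+2|d\log\omega|^2+A_l\,\omega^2 .
$$
Then $[\Psi]$ is represented by a closed submanifold $Z$ that carries a weight $\psi_Z$ with $R(g|_Z,\psi_Z)>\sigma$.
\end{proposition}
\begin{proof}
We use induction on $l$; the case $l=0$ is trivial. Choose $t_0\in(\frac12,1)$ with $\pm t_0$ regular for $\Psi_1$. Let $b(t)=-\frac{2\pi}{t_0}\tan\frac{\pi t}{2t_0}$ and $h=\omega\,b(\Psi_1)$. Then
$$
h^2+2\partial_\nu h\ge\omega^2\bigl(\tfrac12b^2-2|b'|\bigr)-2(\partial_\nu\log\omega)^2\ge-8\pi^2\omega^2-2(\partial_\nu\log\omega)^2 .
$$
On the compact set $\Psi^{-1}([-1,1]^l)$ the hypothesis holds with a margin $2\epsilon>0$. Lemma \ref{Lem: one step} with $A=A_{l-1}$ now gives data on $\hat X$ that satisfy the hypothesis for $l-1$.
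\end{proof}

We will use the following fact twice \cite[Lemma 2.1]{Z23}. If a closed connected hypersurface divides a complete manifold into two unbounded parts, then it is the regular zero set of a proper smooth function $\rho$ with $|d\rho|\le1$. One obtains $\rho$ by smoothing and scaling the signed distance.

\begin{proposition}\label{Prop: three}
Let $(Z,g)$ be a closed $3$-manifold with a weight such that $R(g,\psi)>\sigma\ge0$. Then for every local system $V$ of rational vector spaces, every class in $H_2(Z;V)$ is $\sigma$-small.
\end{proposition}
\begin{proof}
We may assume that $Z$ is connected. Since $(-4\Delta+R(g))e^{\psi/2}>0$, the conformal Laplacian $-8\Delta+R(g)$ is positive, and $Z$ admits positive scalar curvature. By \cite[Theorem 8.1]{GL} it has no aspherical prime summand. So $\pi_1Z$ is a free product of finite groups and infinite cyclic groups, and $H_2(\pi_1Z;V)=0$. By the Cartan--Leray spectral sequence of the universal covering $\tilde Z$, the map $H_2(\tilde Z;\mathbf Z)\otimes V\to H_2(Z;V)$ is onto.

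The group $H_2(\tilde Z;\mathbf Z)$ is generated by connected closed embedded surfaces that are not null-homologous. Each of them divides $\tilde Z$ into two unbounded parts. Let $\rho$ be the associated function. For large $T$, Proposition \ref{Prop: slicing} applies on $\tilde Z$ with $\Psi=\rho/T$ and $\omega=1/T$. It gives a homologous closed surface, each component $S$ of which satisfies
$$
0\le\int_S\sigma<\int_SR(g|_S,\psi_S)\le4\pi\chi(S).
$$
So each component is a sphere with $\int_S\sigma<8\pi$.
\end{proof}

\section{Scalar curvature estimates for stretched metrics}
Let $\tilde N$ be the universal covering of a closed $n$-manifold. We call a tensor on $\tilde N$ \emph{tame} if it is bounded, together with all its covariant derivatives, with respect to a lifted metric. A pair $(g,\psi)$ is tame if $g$, $g^{-1}$ and $\psi$ are tame. A family of tame tensors is smooth if it is smooth in every uniform $C^j$ norm. The next proposition is a version of the deformation introduced in \cite{OA1}.

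\begin{proposition}\label{Prop: stretch}
Let $(g,\psi)$ be tame and let $L\geq1$ be an integer. Let $\Phi_1,\dots,\Phi_I\ge0$ be tame functions with $|d\Phi_i|_g\le1$, at most $L$ of which are nonzero at any point. For all $\epsilon,\eta>0$ there are a tame pair $(g',\psi')$ and tame functions $u_i$ such that
$$
g'\ge g,\qquad R(g',\psi')\ge R(g,\psi)-\epsilon,\qquad |du_i|_{g'}\le\eta,
$$
$$
|u_i-\Phi_i|\le C(n)\sqrt{(1+\log L)/\epsilon}.
$$
For fixed $L,\epsilon,\eta$, the construction commutes with deck transformations and takes smooth families of data to smooth families.
\end{proposition}

For $s\ge0$ define
$$
v(s)=\bigl(1+s^2+(2s)^{2L}\bigr)^{-\frac1{2L}},\qquad a=\sqrt{1-v^2},\qquad \hat a=\sqrt{a^2+L^{-2}} .
$$
Then $v$, $\hat a$ and $a/s$ are smooth positive functions of $s^2$, and $a'>0$. Moreover,
\begin{equation}\label{Eq: profile}
sv\le\tfrac12,\qquad 0\le-sv'/v\le1,\qquad a^2\le-2\log v\le1/L\ \text{ for }s\le\tfrac14 .
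\end{equation}
Given a function $u$, evaluate these functions at $s=|du|_g$, and put $e=\nabla u/s$ where $s>0$. The vector field $\xi=ae$ extends smoothly by zero. Define $(\bar g,\bar\psi)$ by
\begin{equation}\label{Eq: bar g}
\bar g^{-1}=g^{-1}-\xi\otimes\xi,\qquad\bar\psi=\psi+\log v .
\end{equation}
Then $\bar g\ge g$ and $|du|_{\bar g}=sv\le\frac12$. The weighted volume, and hence the weighted divergence, is unchanged. The following comparison is also found in \cite{OA2}.

\begin{lemma}\label{Lem: comparison}
Let $H=\Div_\psi\xi$. Where $du\ne0$ we have
$$
R(\bar g,\bar\psi)-R(g,\psi)\ge e(a)^2+H^2+2\xi(H).
$$
\end{lemma}
\begin{proof}
Locally $g=\ell^2du^2+g^\top$, where $\ell=1/s$ and $g^\top$ is the metric on the level sets. Let $B$ be their second fundamental form. We have the standard identities
\begin{align*}
R(g)&=R(g^\top)-2e(\tr B)-(\tr B)^2-|B|^2-2\ell^{-1}\Delta^\top\ell,\\
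\Delta\psi&=e(e\psi)+(\tr B)\,e\psi+\Delta^\top\psi+\langle d^\top\log\ell,d^\top\psi\rangle .
\end{align*}
Write $\mathcal T(\xi)=(\Div_\psi\xi)^2+2\xi(\Div_\psi\xi)$, and likewise for other vector fields. The two identities give
$$
R(g,\psi)=R(g^\top,\psi+\log\ell)-|d^\top\log\ell|^2-|B|^2-\mathcal T(e).
$$
In passing to $(\bar g,\bar\psi)$ we replace $\ell,B,e$ by $\ell/v,vB,ve$. The first term on the right is unchanged. The second does not decrease by \eqref{Eq: profile}, and neither does the third. For any function $\varphi$,
$$
\mathcal T(\varphi e)=\varphi^2\mathcal T(e)+2e(\varphi^2)\Div_\psi e+e(e(\varphi^2))-e(\varphi)^2 .
$$
Since $a^2+v^2=1$, we get $\mathcal T(e)-\mathcal T(ve)=\mathcal T(ae)+e(a)^2+e(v)^2$. The lemma follows.
\end{proof}

Given $\epsilon>0$, let $\theta(z)$ be the maximal solution of
$$
\theta'=\epsilon/L+\epsilon z\theta+\tfrac12\theta^2,\qquad\theta(0)=0 .
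$$
It is odd and increasing, and it blows up at $\pm z_*$, where
\begin{equation}\label{Eq: z star}
z_*\le\bigl(3+\sqrt{2\log L}\bigr)/\sqrt\epsilon .
\end{equation}
To see this, scale to $\epsilon=1$. Then $\theta(z)\ge L^{-1}e^{(z^2-1)/2}$ for $z\ge1$, so $\theta$ reaches $1$ by $z=\sqrt{1+2\log L}$. After that, $\theta'\ge\theta^2/2$ forces blow-up within distance $2$.

\begin{lemma}\label{Lem: existence}
Let $(g,\psi)$ and $\Phi$ be tame, with $|d\Phi|\le1$. There is a unique tame function $u$ with $\sup|u-\Phi|<z_*$ that solves
\begin{equation}\label{Eq: PDE}
\Div_\psi\xi=\epsilon z\hat a+\theta(z),\qquad z=u-\Phi .
\end{equation}
It depends smoothly on the data.
\end{lemma}
\begin{proof}
The equation is elliptic because $a'>0$ and $a/s>0$. The derivative of its right side in $z$ is at least $\epsilon/L$. When using the maximum principle we may assume that suprema are attained. Indeed, we can move a maximizing sequence into a compact set by deck transformations and pass to a smooth local limit, which preserves the equation and all bounds on the data. In particular, the maximum principle gives uniqueness.

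Next we prove a priori estimates. At a positive maximum of $z$ we have $du=d\Phi$ and $\nabla^2u\le\nabla^2\Phi$, so $\theta(z)\le\Div_\psi\xi\le C$. A negative minimum is similar. Thus $|z|$ stays a definite amount below $z_*$. At a maximum of $s$ with $s>1$ we have $ds=0$, $e(e(a))\le0$, and
$$
e(\Div_\psi e)=-s\Delta^\top(1/s)-|B|^2-(\Ric-\nabla^2\psi)(e,e)\le C .
$$
Since $\Div_\psi\xi=e(a)+a\Div_\psi e$, differentiating \eqref{Eq: PDE} along $e$ at this point gives
$$
C\ge(\epsilon\hat a+\theta')(s-e\Phi)\ge\frac\epsilon L(s-1).
$$
So $|du|$ is bounded and the equation is uniformly elliptic. The interior H\"older estimate for the gradient and the Schauder estimates \cite[Chapters 6 and 13]{GT} then bound all derivatives of $u$.

The linearization at a solution is uniformly elliptic, with tame coefficients and with zeroth order coefficient at most $-\epsilon/L$. It is therefore an isomorphism $C^{j+2,1/2}\to C^{j,1/2}$ of uniform H\"older spaces for every $j$. Injectivity follows from the maximum principle, and surjectivity follows by solving Dirichlet problems along an exhaustion. Now apply the continuity method to $t\Phi$, $0\le t\le1$, starting from $u=0$. Smooth dependence follows from uniqueness and the implicit function theorem.
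\end{proof}

\begin{lemma}\label{Lem: loss}
For the solution of \eqref{Eq: PDE} we have
$$
R(\bar g,\bar\psi)\ge R(g,\psi)-2\epsilon\,\xi(\Phi)^2-\frac{6\epsilon}L|d\Phi| .
$$
\end{lemma}
\begin{proof}
The pair is unchanged in the interior of $\{du=0\}$. By continuity we may therefore assume $du\neq0$. By Lemma \ref{Lem: comparison}, the difference $\mathcal D=R(\bar g,\bar\psi)-R(g,\psi)$ satisfies
$$
\mathcal D\ge e(a)^2+2\epsilon za\,e(\hat a)+(\epsilon z\hat a+\theta)^2+2a(\epsilon\hat a+\theta')(s-e\Phi).
$$
Since $|e(\hat a)|\le|e(a)|$ and $a\le\hat a$, the first two terms sum to at least $-\epsilon^2z^2\hat a^2$. Since $z\theta\ge0$ and $a\le1$, the first three then sum to at least $a(2\epsilon z\theta+\theta^2)=2a(\theta'-\epsilon/L)$. Hence
$$
\mathcal D\ge2a(\theta'-\epsilon/L)(1+s-e\Phi)+2\epsilon a(\hat a+1/L)(s-e\Phi).
$$
The first term here is nonnegative. Also $0\le\hat a+1/L-a\le2/L$ and $s-e\Phi\ge-|d\Phi|$. So
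$$
\mathcal D\ge2\epsilon a^2(s-e\Phi)-\frac{4\epsilon}L|d\Phi| .
$$
If $s\le\frac14$, we conclude by using $a^2\le1/L$. If $s\ge\frac14$, we use $s-e\Phi\ge-(e\Phi)^2$.
\end{proof}

\begin{proof}[Proof for Proposition \ref{Prop: stretch}]
We first describe one round, with parameter $\epsilon$. Start from $(g_0,\psi_0)=(g,\psi)$. For $i=1,\dots,I$, solve \eqref{Eq: PDE} for $(g_{i-1},\psi_{i-1},\Phi_i)$. Call the solution $\tilde u_i$ and its vector field $\xi_i$, and define the tame pair $(g_i,\psi_i)$ by \eqref{Eq: bar g}. The metrics increase, so $|d\Phi_i|_{g_{i-1}}\le1$ and $|d\tilde u_i|_{g_I}\le\frac12$. The tensor $g_I^{-1}=g^{-1}-\sum_i\xi_i\otimes\xi_i$ is positive definite. Taking its trace with respect to $g$ gives
$$
\sum_i\xi_i(\Phi_i)^2\le\sum_i|\xi_i|_g^2\le n .
$$
As $\Phi_i\ge0$, at most $L$ of the differentials $d\Phi_i$ are nonzero at any point. Lemma \ref{Lem: loss} therefore yields $R(g_I,\psi_I)\ge R(g,\psi)-(2n+6)\epsilon$.

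Fix a smooth function $\kappa$ with $0\le\kappa'\le1$, $\kappa(t)=0$ for $t\le z_*$, and $\kappa(t)=t-2z_*$ for $t\ge3z_*$. The functions $\Phi_i'=\kappa(\tilde u_i)$ are nonnegative and vanish wherever $\Phi_i$ does. They satisfy $|d\Phi_i'|_{g_I}\le\frac12$ and $|\Phi_i'-\Phi_i|\le3z_*$. So we can run another round with the pair $(g_I,\psi_I)$ and the functions $2\Phi_i'$.

Now run rounds $j=0,\dots,J-1$ with parameters $\epsilon_j=2^{-j}\epsilon/(4n+12)$, where $2^{-J}\le\eta$. Undo the accumulated factors of $2$ and call the resulting functions $u_i$. They are $2^{-J}$-Lipschitz for the final metric. The total loss of curvature is at most $(2n+6)\sum_j\epsilon_j\le\epsilon$. By \eqref{Eq: z star},
$$
|u_i-\Phi_i|\le3\bigl(3+\sqrt{2\log L}\bigr)\sum_{j\geq0}2^{-j}\epsilon_j^{-1/2}\le C(n)\sqrt{(1+\log L)/\epsilon}.
$$
The last assertion follows from uniqueness and smooth dependence in Lemma \ref{Lem: existence}.
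\end{proof}

\section{The contracting maps}
In this section $N^n$ is closed, connected and oriented, $\Gamma=\pi_1N$, $V$ is a $\Q\Gamma$-module, and $\alpha\in H^k(\Gamma;V)$ with $k=n-3$. Chains have rational coefficients, and identities between classes are understood up to sign.

\begin{proposition}\label{Prop: contracting}
Let $g$ be a metric and $\psi$ a weight on $N$, and let $\epsilon>0$. There are an integer $l$, an oriented manifold $E^{l+4}$, a submersion $p:E\to N$, a class $\beta\in H^1(E;p^*V)$ and an integer $c\ne0$ with the following property. For every $\eta>0$ there are an open set $X\subset E$, a metric $G$ and a weight $\psi'$ on $X$, and an admissible map $\Xi:X\to\R^l$ such that
$$
G\ge p^*g,\qquad R(G,\psi')\ge R(g,\psi)\circ p-\epsilon,\qquad|d\Xi_i|_G\le\eta,
$$
$$
p_*(\beta\cap[\Xi])=c\,\alpha\cap[N]\quad\text{in }H_3(N;V).
$$
\end{proposition}

It is important that $l$ does not depend on $\eta$. A cocycle representing $\alpha$ takes values in a countable submodule, so we may assume that $V$ is countable.

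Fix $o\in\tilde N$ and $D\ge\max\{1,\operatorname{diam}N\}$. Choose a smooth function $\phi:\tilde N\to[0,D]$, compactly supported in $B_g(o,3D)$, with $|d\phi|\le1$ and $\phi=D$ on $B_g(o,D)$. Let $K$ be the nerve of the cover $\{B_g(\gamma o,3D)\}_{\gamma\in\Gamma}$. Its vertex set is $\Gamma$, and it has finitely many orbits of simplices, all with finite stabilizers. So each $C_i(K)$ is a finitely generated projective $\Q\Gamma$-module. By volume comparison, $d=\dim K$ satisfies
\begin{equation}\label{Eq: growth}
d+1\le e^{C_0D},\qquad C_0=C_0(N,g).
\end{equation}
For $x\in\tilde N$ let $K_x$ be the simplex spanned by those $\gamma$ with $x\in B_g(\gamma o,3D)$. Let $F(x)\in K_x$ have barycentric coordinates proportional to $\phi(\gamma^{-1}x)$. This defines an equivariant map $F:\tilde N\to K$.

The chain complex of the full simplex on $\Gamma$ is a projective resolution of $\Q$. So $\alpha$ restricts to a class $\alpha_K\in H^k(\Hom_\Gamma(C_*(K),V))$, and $F^*\alpha_K=\alpha$ in $H^k(N;V)$.

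\begin{lemma}\label{Lem: factorization}
There are an open set $W\subset\R^q$, with $q\le2d+8$ and $l:=n+q-4$ odd, a $\Gamma$-covering $\tilde W\to W$, and classes
$$
\beta\in H^1(W;V),\qquad\tau\in H^l_c(K\times_\Gamma\tilde W;\Q)
$$
with the following property. Let $E=\tilde N\times_\Gamma\tilde W$, let $p:E\to N$ be the projection, and let $\bar F:E\to K\times_\Gamma\tilde W$ be the proper map induced by $F\times\id$. Then the Poincar\'e dual $z\in H_4(E;\Q)$ of $\bar F^*\tau$ satisfies $p_*(\beta\cap z)=\alpha\cap[N]$.
\end{lemma}
\begin{proof}
Let $BV$ be the bar construction on the discrete additive group $V$, and let $U=BV\times E\Gamma$. This is a countable free $\Gamma$-complex, whose quotient is a classifying space of $V\rtimes\Gamma$. We have $H_j(U;\Q)=\bigwedge^jV$. Sending the edge $[v]$ of $BV$ to $v$ defines an equivariant cocycle $\beta:C_1(U)\to V$, which induces the identity on $H_1(U;\Q)=V$.

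Consider the double complex $\Hom_\Gamma(C_i(K),C_j(U))$ with total degree $i-j$. As the $C_i(K)$ are projective and vanish for $i>d$, it has a convergent spectral sequence with
$$
E_2^{i,j}=H^i\bigl(\Hom_\Gamma(C_*(K),{\textstyle\bigwedge^j}V)\bigr).
$$
Multiplication by $2$ on $V$ induces an equivariant cellular self-map of $U$, which acts on row $j$ by $2^j$. The differentials from $E_2$ on commute with this action and change the row, so they vanish. Composition with $\beta$ maps the double complex to $\Hom_\Gamma(C_*(K),V)$, placed in row $1$, and is the identity on that row of $E_2=E_\infty$. It is therefore onto in cohomology. So there is a cocycle of total degree $k-1$, that is, an equivariant chain map
$$
t:C_*(K)\to C_{*-k+1}(U),\qquad\text{with}\quad[\beta\circ t]=\alpha_K .
$$

The image of $t$ lies in the skeleton $U^{(d+2)}$. The countable complex $U^{(d+2)}/\Gamma$ is homotopy equivalent to a countable locally finite simplicial complex of dimension at most $d+3$ (use a mapping telescope of finite subcomplexes). The latter embeds as a closed polyhedron in $\R^q$ for $q\ge2d+7$. Choose $q\in\{2d+7,2d+8\}$ so that $l$ is odd. Let $W$ be an open regular neighborhood of the polyhedron and $\tilde W$ the induced covering. We transfer $t$ and $\beta$ to $\tilde W$.

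Triangulate $W$. Poincar\'e duality identifies $C_*(\tilde W)$ with $C_c^{q-*}(\tilde W)$ up to equivariant chain homotopy. Moreover, $\Hom_\Gamma(C_*(K),C_c^*(\tilde W))$ is the complex of compactly supported cellular cochains of $K\times_\Gamma\tilde W$. Thus $t$ defines a class $\tau$ of degree $k-1+q=l$, and in the same way $t\circ F_*$ defines $\bar F^*\tau$.

Duality on $E$ is the composition of the dualities in the two factors. Hence $z$ is the class of $(t\circ F_*)\cap[N]$ in $C_*(\tilde N)\otimes_\Gamma C_*(\tilde W)=C_*(E)$. On this complex the map $p_*(\beta\cap\cdot)$ is induced by $\id\otimes\beta$. Therefore $p_*(\beta\cap z)=[\beta\circ t\circ F_*]\cap[N]=\alpha\cap[N]$.
\end{proof}

\begin{proof}[Proof for Proposition \ref{Prop: contracting}]
Let $L=(d+1)(2d+9)$. By \eqref{Eq: growth}, $\log L$ grows at most linearly in $D$. So we can fix $D$ such that
\begin{equation}\label{Eq: choice of D}
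C(n)\sqrt{2(1+\log L)/\epsilon}\le D/4,
\end{equation}
where $C(n)$ is the constant in Proposition \ref{Prop: stretch}. Take the objects given by Lemma \ref{Lem: factorization}.

By a theorem of Serre \cite[Chapter V]{Serre}, a rational class of odd degree $l$ on a finite complex has a nonzero integer multiple that is the pull-back of the generator of $H^l(\Sp^l)$ under some map. Apply this to a compact polyhedral neighborhood of the support of $\tau$, modulo its frontier. We obtain a Lipschitz map $\Theta:K\times_\Gamma\tilde W\to\Sp^l=\R^l\cup\{\infty\}$, equal to $\infty$ outside a compact set, that pulls the generator back to $c\tau$ with $c\neq0$.

Consider the equivariant maps $F':\tilde N\times\tilde W\to K$ with $F'(x,w)\in K_x$. Each induces a map $\bar F':E\to K\times_\Gamma\tilde W$ over $W$, which is properly homotopic to $\bar F$ by linear interpolation. The set of $x$ for which $K_x$ meets a given finite subcomplex is bounded. So there is one compact set in $E$ outside which $\Theta\circ\bar F'=\infty$ for all such $F'$. Fix a compact neighborhood $E_0$ of this set.

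Choose smooth functions on $W$ with values in $[0,1]$, compactly supported in the open stars of the vertices, such that at each point one of them equals $1$. Lift them to functions $\chi_j$, indexed by the vertices $j$ of $\tilde W$. Define
$$
\Phi_j(x,w)=\sum_{\gamma\in\Gamma}\phi(\gamma^{-1}x)\,\chi_j(\gamma^{-1}w).
$$
The translates of an open star are disjoint, so $\chi_j(\gamma^{-1}w)\neq0$ for at most one $\gamma$, which we call $\gamma_j(w)$. The $\Phi_j$ are $\Gamma$-invariant and $1$-Lipschitz in $x$, and their supports form a locally finite family in $E$. At each point at most $(d+1)(q+1)\le L$ of them are nonzero, and one of them equals $D$.

Order the finite set $\mathcal J$ of those $j$ for which the support of $\Phi_j$ meets $E_0$. For each $w\in\tilde W$ apply Proposition \ref{Prop: stretch} to the lift of $(g,\psi)$ and the functions $\Phi_j(\cdot,w)$, $j\in\mathcal J$, with constants $\epsilon/2$ and $\delta>0$. We obtain a smooth equivariant family $(g_w,\psi_w)$ and smooth invariant functions $u_j(x,w)$. By \eqref{Eq: choice of D}, $|u_j-\Phi_j|\le D/4$. For $j\notin\mathcal J$ put $u_j=\Phi_j$. The metric and weight
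$$
G=g_w+\Lambda^2|dw|^2,\qquad\psi'(x,w)=\psi_w(x)
$$
descend to $E$, and $G\ge p^*g$. In the coordinates $\Lambda w$, every derivative in the parameter acquires a factor $\Lambda^{-1}$. So for large $\Lambda\geq1/\delta$ we have on $E_0$
$$
R(G,\psi')\ge R(g_w,\psi_w)-\epsilon/2\ge R(g,\psi)\circ p-\epsilon,\qquad|du_j|_G\le2\delta .
$$

Put $t_j=\max\{u_j-D/2,0\}$. Then $\sum_jt_j\ge D/4$, and $t_j>0$ implies $\Phi_j>D/4$. Thus
$$
F'(x,w)=\frac{\sum_jt_j(x,w)\,[\gamma_j(w)]}{\sum_jt_j(x,w)}\in K_x
$$
is a well-defined equivariant map. On $E_0$ the map $\Theta\circ\bar F'$ is locally $C_1\delta$-Lipschitz for $G$, with $C_1$ independent of $\delta$. Approximate it by a smooth map $\Xi:E\to\Sp^l$ with $|d\Xi|_G\le2C_1\delta$, through a homotopy that equals $\infty$ outside $E_0$. Let $X=\Xi^{-1}((-2,2)^l)\subset E_0$. Then $\Xi|_X$ is admissible, and its regular fibers represent $cz$ in $E$. For small $\delta$ its components satisfy $|d\Xi_i|_G\le\eta$.
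\end{proof}

\section{Ricci curvature estimate}
In this section $(M^n,g)$ is complete, connected and oriented, and $\Sigma$ is a closed connected oriented hypersurface that divides $M$ into two unbounded parts. We fix $\alpha\in H^{n-3}(\pi_1M;V)$. In the next proposition the strict inequality need not be uniform, and this is what leads to rigidity.

\begin{proposition}\label{Prop: strict}
If $R(g,\psi)>\sigma\ge0$ on $M$ for some smooth functions $\psi$ and $\sigma$, then $\alpha\cap[\Sigma]$ is $\sigma$-small.
\end{proposition}
\begin{proof}
Let $\rho$ be a proper smooth function with $|d\rho|\le1$ and regular zero set $\Sigma$. Choose $\epsilon_0>0$ smaller than the minimum of $R(g,\psi)-\sigma$ on $\{|\rho|\le2\}$. Let $\chi:\R\to[0,1]$ be smooth and even, with support in $[-1,1]$ and $\chi(0)=1$. The solution of
$$
2b'=-b^2-\epsilon_0\chi,\qquad b(0)=0
$$
is odd and decreasing, and $b(t)\to\pm\infty$ as $t\to\mp T$ for some finite $T$. After adding a small constant to $\rho$, we may assume that $\pm T$ are regular values. The set $M_0=\{|\rho|<T+2\}$ is relatively compact, so for some $\epsilon>0$
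\begin{equation}\label{Eq: margin}
R(g,\psi)-\epsilon_0\chi(\rho)\ge\sigma+4\epsilon\quad\text{on }M_0 .
\end{equation}

Let $N$ be the double of a compact connected smooth domain whose interior contains $\bar M_0$. Regard $M_0$ as a subset of one half of $N$, and extend $g$ and $\psi$ from $M_0$ smoothly to $N$. Pull back $V$ and $\alpha$ by the folding map $N\to M$. Apply Proposition \ref{Prop: contracting} with this $\epsilon$, which fixes $l$. Then choose $\eta$ with $8A_l\eta^2=\epsilon$.

On $X\cap p^{-1}(M_0)$ the map
$$
\Psi=\Bigl(\frac{\rho\circ p}{T+1},\,\Xi\Bigr)
$$
is admissible, with $3$-dimensional fibers. A generic fiber is the intersection of a fiber of $\Xi$ with $p^{-1}(\Sigma_t)$, where $\Sigma_t$ is a regular level set of $\rho$. Taking the cap product with the class in $H^1(N)$ dual to $\Sigma_t$, we get
\begin{equation}\label{Eq: class}
p_*(\beta\cap[\Psi])=c\,\alpha\cap[\Sigma_t]\quad\text{in }H_2(N;V).
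\end{equation}

Apply Lemma \ref{Lem: one step} with $h=b(\rho\circ p)$, $t_0=T/(T+1)$, $\omega=\eta$ and $A=A_l$. Since $G\ge p^*g$, we have $h^2+2\partial_\nu h\ge b^2+2b'=-\epsilon_0\chi(\rho\circ p)$. By \eqref{Eq: one step} and \eqref{Eq: margin}, the induced metric $\hat G$ on $\hat X$ satisfies
$$
R(\hat G,\hat\psi)-2|d\log\hat\omega|^2-A_l\hat\omega^2\ge\sigma\circ p+\epsilon .
$$
Proposition \ref{Prop: slicing} now represents $[\Psi]$ by a closed $3$-manifold $Z$ whose weighted scalar curvature exceeds $\sigma\circ p$. By Proposition \ref{Prop: three}, $\beta\cap[Z]$ is $(\sigma\circ p)$-small in $Z$. The map $p:Z\to M_0$ does not increase areas, and $\Sigma_t$ is homologous to $\Sigma$ in $M$. Pushing \eqref{Eq: class} forward to $M$ and dividing by $c$ completes the proof.
\end{proof}

\begin{proposition}\label{Prop: Ricci}
If $R(g)\ge0$ and $\alpha\cap[\Sigma]$ is not $R(g)$-small, then $\Ric(g)\ge0$.
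\end{proposition}
\begin{proof}
Suppose not. Then there is a compactly supported, positive semidefinite symmetric $2$-tensor $k$ with $\int_M\langle\Ric(g),k\rangle<0$. Let $\Omega_1\subset\Omega_2\subset\cdots$ be an exhaustion of $M$ by compact connected smooth domains whose interiors contain the support of $k$. Put $g_t=g+tk$ and
$$
L_t=-4\Delta_{g_t}+R(g_t)-R(g).
$$
Let $\mu_j(t)$ be the first Neumann eigenvalue of $L_t$ on $\Omega_j$. The eigenvalue $\mu_1(0)=0$ is simple, with constant eigenfunction. The first variation of scalar curvature therefore gives
$$
\mu_1'(0)=-\frac1{\vol(\Omega_1)}\int_M\langle\Ric(g),k\rangle>0 .
$$
Fix $t>0$ with $\mu_1(t)>0$. The potential of $L_t$ vanishes outside $\Omega_1$, and first eigenfunctions are positive. It follows that $\mu_j(t)>0$ for all $j$, and that
$$
\int_M\zeta L_t\zeta\,\mathrm d\mu_{g_t}\ge\sum_{j\geq1}2^{-j}\mu_j(t)\int_{\Omega_j}\zeta^2\,\mathrm d\mu_{g_t}\ge\int_MQ_0\,\zeta^2\,\mathrm d\mu_{g_t}
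$$
for all $\zeta\in C_c^\infty(M)$ and some smooth function $Q_0>0$. Lemma \ref{Lem: weight} gives a weight with $R(g_t,\psi)\ge R(g)+Q_0$.

The metric $g_t\ge g$ is complete. By Proposition \ref{Prop: strict} with $\sigma=R(g)$, the class $\alpha\cap[\Sigma]$ is $R(g)$-small when areas are measured with $g_t$. The same then holds for the smaller metric $g$, which is a contradiction.
\end{proof}

\section{Proof for main theorems}
\subsection{Proof for Theorem \ref{Thm: general}}
Suppose that $\alpha\cap[\Sigma]$ is not $R(g)$-small. Then the same is true for some component of $\Sigma$, so we may assume that $\Sigma$ is connected. If $\Sigma$ separates $M$, both sides are unbounded, because $[\Sigma]\ne0$. If it does not, we pass to the infinite cyclic covering obtained by cutting along $\Sigma$, and replace $\Sigma$ by one lift. The new class projects to the old one, so it is not small either. In both cases we are in the setting of Section 5, and $\Ric(g)\ge0$ by Proposition \ref{Prop: Ricci}.

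Now $M$ has at least two ends. By the splitting and structure theorems of Cheeger and Gromoll \cite{CG}, $M=M'\times\R$ with $M'$ closed. Moreover, the universal covering of $M'$ is $M''\times\R^r$ with $M''$ closed and simply connected, and $\pi_1M$ contains $\mathbf Z^r$ with finite index. By transfer, $H^j(\pi_1M;V)=0$ for $j>r$. Since $\alpha\ne0$, we have $r\ge n-3$, that is, $\dim M''\le2$. So $M''$ is a point or a $2$-sphere, contrary to the hypothesis. \qed

\subsection{Proof for Theorem \ref{Thm: flat}}
Let $f_1:M\to Y$ be the first component of $f$, and let $\Sigma$ be a regular level set of the second. For every $\alpha\in H^*(\pi_1Y;V)$, the class $f_1^*\alpha$ comes from $\pi_1M$, and
\begin{equation}\label{Eq: degree}
(f_1)_*\bigl(f_1^*\alpha\cap[\Sigma]\bigr)=(\deg f)\,\alpha\cap[Y].
\end{equation}
Choose $\alpha\in H^{n-1}(\pi_1Y;\Q)$ that is nonzero on $[Y]$, and consider the product of $M$ with the unit sphere $\Sp^2$. There $f_1^*\alpha\cap[\Sigma\times\Sp^2]$ is a nonzero multiple of $[\Sp^2]$. This class is not small. Indeed, the scalar curvature of the product is at least $2$, and a sphere that projects to $\Sp^2$ with nonzero degree has area at least $4\pi$.

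By Theorem \ref{Thm: general}, the curvature operator of $M\times\Sp^2$ has rank at most one. Hence $M$ is flat. Since $f$ is proper and surjective, $M$ has at least two ends. So it is the product of a closed flat manifold and a line. \qed

\subsection{Proof for Theorem \ref{Thm: main}}
Case (ii) follows from case (i) applied to $M\times\R$. This product has the same systoles as $M$, and the de Rham decomposition of its universal covering differs only by a line.

In case (i), choose $\alpha\in H^{n-3}(\pi_1Y;V)$ that is nonzero on $Y$. By Poincar\'e duality and \eqref{Eq: degree}, $f_1^*\alpha\cap[\Sigma]\ne0$. Suppose first that the universal covering is not of the form $(\Sp^2,g_0)\times\R^{n-2}$. By Theorem \ref{Thm: general}, some sphere with $\int R(g)<8\pi$ carries a nonzero class, and so it is not null-homotopic. Thus $\pi_2(M)\ne0$ and
$$
\inf_MR(g)\cdot\sys_2(M,g)\le\sys_2\bigl(M,R(g)\,g\bigr)<8\pi .
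$$

Suppose now that the universal covering is $(\Sp^2,g_0)\times\R^{n-2}$. A homotopically nontrivial sphere lifts to it and projects onto the first factor with nonzero degree. Hence
$$
\sys_2\bigl(M,R(g)\,g\bigr)=\int_{\Sp^2}R(g_0)\,\mathrm d\mu_{g_0}=8\pi,\qquad\sys_2(M,g)=\area(\Sp^2,g_0).
$$
So \eqref{Eq: systole} holds, with equality exactly when $R(g_0)$ is constant. \qed

\medskip
It remains to verify the examples from the introduction.

\begin{lemma}\label{Lem: examples}
A closed $m$-manifold that maps with nonzero degree to a manifold $Y$ of type {\rm(a)}, {\rm(b)} or {\rm(c)} is essential in degree $m-2$.
\end{lemma}
\begin{proof}
As in \eqref{Eq: degree}, it suffices to treat $Y$ itself. In case (a), pull back a top class of $B$ that comes from $\pi_1B$.

In case (b), start from $1\in H^0(\pi_1Y;\Q)$ and raise the degree as follows. Let $\alpha\in H^k(\pi_1Y;V)$ be nonzero on $Y$, where $k\le m-3$. Choose an exact sequence $0\to V'\to P\to V\to0$ with $P$ a free module. Then $H^k(Y;P)\cong H_{m-k}(Y;P)$ is a direct sum of copies of $H_{m-k}(\tilde Y;\Q)=0$. So the connecting homomorphism takes $\alpha$ to a class in $H^{k+1}(\pi_1Y;V')$ that is nonzero on $Y$.

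In case (c), we use Dunwoody's theorem \cite{Dun} that a finitely generated group of rational cohomological dimension at most one is virtually free. It gives a module $V$ with $H^2(\pi_1Y;V)\ne0$. This group injects into $H^2(Y;V)$, because the classifying map is $2$-connected.
\end{proof}

\begin{remark}
Theorem \ref{Thm: general} also contains the three-dimensional result \cite[Theorem 1.2]{Z23}. If $\pi_2(M^3)\ne0$, then $H_2(\tilde M;\mathbf Z)\cong H^1_c(\tilde M;\mathbf Z)$ is nonzero and torsion-free. So one can argue as above on $\tilde M$ with $\alpha=1$.
\end{remark}

\end{document}
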